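\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\title{A short proof of the near-linear bound\\ on the star chromatic index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\newcommand\chis{\chi_{\rm s}}

\begin{document}
\maketitle

\begin{abstract}
A star edge-coloring is a proper edge-coloring in which every path and every
cycle with four edges receives at least three colors. Dvo\v{r}\'ak, Mohar and
\v{S}\'amal proved that $\Delta\cdot 2^{O(\sqrt{\log\Delta})}$ colors suffice
for every graph of maximum degree $\Delta$, by a reduction to $K_{\Delta+1}$
that loses a factor of $O(\log\Delta/\log\log\Delta)^2$. Their argument rests on
the Molloy--Reed theorem on frugal $(\Delta+1)$-colorings and on Elkin's
progression-free sets. We prove the same bounds from first principles and one
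direct application of the symmetric Local Lemma. The key step is to add loops
to the complete graph. We also give a short proof of their theorem on subcubic
graphs.
\end{abstract}

\section{Motivation}

A proper edge-coloring of a graph $G$ is a \emph{star edge-coloring} if no path
with four edges and no cycle with four edges is \emph{bi-colored}, that is,
uses only two colors. The least number of colors in such a coloring is the
\emph{star chromatic index} $\chis'(G)$. Graphs are finite and, unless stated
otherwise, simple. Logarithms are binary.

For a graph of maximum degree $\Delta$, Liu and Deng \cite{LD} obtained the
bound $\chis'(G)=O(\Delta^{3/2})$. The main theorem of Dvo\v{r}\'ak, Mohar and
\v{S}\'amal \cite[Theorem~3.1]{DMS} states that
\begin{equation}\label{eq:main}
  \chis'(G)\le \chis'(K_{\Delta+1})\cdot
  O\Bigl(\frac{\log\Delta}{\log\log\Delta}\Bigr)^2
  \quad\text{and}\quad
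  \chis'(G)\le \Delta\cdot 2^{O(\sqrt{\log\Delta})}.
\end{equation}
The second inequality follows from the first and their estimate
\cite[Theorem~2.1]{DMS}
\begin{equation}\label{eq:Kn}
  \chis'(K_n)\le n\cdot
  \frac{2^{2\sqrt2(1+o(1))\sqrt{\log n}}}{(\log n)^{1/4}}\,.
\end{equation}
Later work is surveyed by Lei and Shi \cite{LS}. We know of no other proof of a
near-linear bound.

Two substantial results enter the proof in \cite{DMS}. Inequality \eqref{eq:Kn}
is derived from Elkin's improvement \cite{Elkin} of Behrend's progression-free
sets \cite{Behrend}. The reduction in \eqref{eq:main} uses the theorem of Molloy
and Reed \cite{MR} that $G$ has a \emph{proper} vertex coloring with $\Delta+1$
colors in which each color appears $O(\log\Delta/\log\log\Delta)$ times in each
neighborhood. That theorem is proved by a long probabilistic argument built on
a decomposition of $G$ into dense and sparse parts.

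The difficulty of the Molloy--Reed theorem comes from the word ``proper'', and
we show that \eqref{eq:main} does not need it. We describe star edge-colorings
by a single condition on walks (Lemma~\ref{lem:walk}). This condition makes
sense for graphs with loops, and it passes through homomorphisms without any
case analysis. Since \emph{every} map into a complete graph with loops is a
homomorphism, the vertices of $G$ can be labeled independently at random. This
gives \eqref{eq:main} with explicit constants (Theorem~\ref{thm:main}). The
same condition yields \eqref{eq:Kn} by comparing a chord of a sphere with a
diameter (Theorem~\ref{thm:Kn}). From \cite{DMS} we keep the idea of coloring
an edge by a pair, with one entry inherited from the complete graph and the
other chosen greedily.

The whole proof of \eqref{eq:main} and \eqref{eq:Kn} is in
Sections~\ref{sec:Kn} and~\ref{sec:general}, and the only result it quotes is
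the Local Lemma. Section~\ref{sec:cubic} is a supplement, in which we also
shorten the proof of the theorem on subcubic graphs from \cite{DMS}
(Theorem~\ref{thm:cubic}).

\section{Upper bound for complete graphs}
\label{sec:Kn}

Let $c$ be an edge-coloring, not assumed to be proper. A walk
$x_0x_1x_2x_3x_4$ is \emph{alternating} if
$$
  c(x_0x_1)=c(x_2x_3)\quad\text{and}\quad c(x_1x_2)=c(x_3x_4),
$$
where the two colors may coincide. The walk is \emph{trivial} if all four of
its steps use the same edge.

\begin{lemma}\label{lem:walk}
An edge-coloring of a simple graph is a star edge-coloring if and only if every
alternating walk is trivial.
\end{lemma}

\begin{proof}
Suppose that every alternating walk is trivial. Distinct edges $uv$, $vw$ of
the same color would give the nontrivial alternating walk $uvwvu$, so the
coloring is proper. A bi-colored path or cycle with four edges would then be a
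nontrivial alternating walk as well.

Conversely, take an alternating walk in a star edge-coloring. If its two colors
coincide, it is trivial because the coloring is proper. Otherwise its
consecutive edges are distinct, and it lies in a union of two matchings, which
has no triangle. Hence $x_i\ne x_j$ for $1\le|i-j|\le3$, and the walk is a
bi-colored path or cycle with four edges, a contradiction.
\end{proof}

\begin{theorem}\label{thm:Kn}
We have $\chis'(K_n)=O\bigl(n\,2^{2\sqrt{2\log n}}\sqrt{\log n}\,\bigr)$.
In particular, \eqref{eq:Kn} holds, and $\chis'(K_n)=O(n^{1+\varepsilon})$ for
every $\varepsilon>0$.
\end{theorem}

\begin{proof}
Let $n\ge2$, $d=\lceil\sqrt{2\log n}\,\rceil$ and $m=\lceil n^{1/d}\rceil$.
Take $n$ distinct points of the grid $\{1,\dots,m\}^d$ as the vertices, and
color each segment $xy$ by its midpoint together with its length.

Let $x_0x_1x_2x_3x_4$ be an alternating walk. Then $x_0x_1$ and $x_2x_3$ are
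diameters of one sphere $S$. As $x_1x_2$ is a chord of $S$, we have
$\|x_1-x_2\|\le\|x_2-x_3\|$. The reversed walk gives the opposite inequality.
So $x_1x_2$ is a diameter of $S$ too, and all four segments have the same
midpoint. Thus $x_0=x_2=x_4$ and $x_1=x_3$, and Lemma~\ref{lem:walk} applies.

There are at most $(2m)^d$ midpoints and at most $dm^2$ lengths. Since
$n^{1/d}=2^{\Omega(d)}$, the number of colors is at most
$$
  d\,2^d m^{d+2}\le d\,2^d n^{1+2/d}\bigl(1+n^{-1/d}\bigr)^{d+2}
  =O\bigl(d\,2^d n^{1+2/d}\bigr).
$$
Both $2^{d-1}$ and $n^{2/d}$ are at most $2^{\sqrt{2\log n}}$, which proves the
bound. It implies \eqref{eq:Kn} because every fixed power of $\log n$ is
$2^{o(\sqrt{\log n})}$.
\end{proof}

\paragraph{Remark.}
The use of spheres in a grid is Behrend's idea \cite{Behrend}. Alon, Moitra and
Sudakov \cite{AMS} applied it directly to edges, using nearly antipodal pairs
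to cover dense graphs by induced matchings. Elkin's sets save a further power
of $\log n$, but the $o(1)$ in \eqref{eq:Kn} absorbs this saving.

\section{Upper bound for general graphs}
\label{sec:general}

In this section we transfer a coloring of a complete graph to an arbitrary
graph. For a graph with loops (and no parallel edges), we take the condition of
Lemma~\ref{lem:walk} as the definition of a star edge-coloring. Let $K_n^\circ$
denote $K_n$ with a loop added at each vertex.

We use the symmetric Local Lemma (Erd\H{o}s and Lov\'asz \cite{EL}; see
\cite[Corollary~5.1.2]{AS}). \emph{Suppose that each of finitely many events
has probability at most $p$ and is mutually independent of all but at most $D$
of the others. If\/ $\mathrm{e}\,p\,(D+1)\le1$, then with positive probability
none of the events occurs.}

\begin{theorem}\label{thm:main}
Let $G$ have maximum degree $\Delta\ge1$, and let $\beta$ be the least positive
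integer with $\beta!\ge3\Delta^3$. Then
$$
  \chis'(G)\le 4\beta^2\,\chis'(K_{\Delta+1}).
$$
In particular, both inequalities in \eqref{eq:main} hold.
\end{theorem}

The proof needs two observations about alternating walks.

\begin{lemma}\label{lem:hom}
{\rm (a)} $\chis'(K_n^\circ)\le\chis'(K_n)+n$.

{\rm (b)} Let $f$ be a homomorphism from $G$ to a graph $H$, possibly with
loops. For an edge or loop $ij$ of $H$, let $G_{ij}$ be the subgraph formed by
the edges that $f$ maps to $ij$. If $\chis'(G_{ij})\le t$ for all $ij$, then
$\chis'(G)\le t\,\chis'(H)$.
\end{lemma}

\begin{proof}[Proof (of the lemma)]
(a) Extend a star edge-coloring of $K_n$ by giving each loop its own new color.
An alternating walk without loops is trivial by Lemma~\ref{lem:walk}. If an
alternating walk uses the loop at $x$, then, reversing it if necessary, we may
assume that this loop is its first and third edge. The second edge then goes
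from $x$ to $x$, so it is the same loop. So is the fourth edge, which has the
color of the second.

(b) Take a star edge-coloring $c$ of $H$ with $\chis'(H)$ colors, and let
$g\colon E(G)\to\{1,\dots,t\}$ restrict to a star edge-coloring of each
$G_{ij}$. Give $uv$ the color $\bigl(c(f(u)f(v)),\,g(uv)\bigr)$. The image of
an alternating walk is alternating under $c$, hence trivial. So the walk lies
in a single $G_{ij}$. It is alternating under $g$, and therefore it is trivial.
\end{proof}

\begin{proof}[Proof (of the theorem)]
Choose labels $f(v)\in\{1,\dots,\Delta\}$ for the vertices of $G$ independently
and uniformly. Let $A_v$ be the event that some $\beta$ neighbors of $v$ have
the same label. Then
$$
  \Pr(A_v)\le\binom{\Delta}{\beta}\Delta^{1-\beta}
  \le\frac{\Delta}{\beta!}\le\frac1{3\Delta^2}\,.
$$
The event $A_v$ is mutually independent of the events $A_w$ with
$N(w)\cap N(v)=\emptyset$, and this leaves out at most
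$\Delta(\Delta-1)\le\Delta^2-1$ vertices $w\ne v$. By the Local Lemma we can
fix $f$ so that no $A_v$ occurs.

Now $f$ is a homomorphism from $G$ to $K_\Delta^\circ$, and every $G_{ij}$,
including those with $i=j$, has maximum degree less than $\beta$. In the line
graph of $G_{ij}$, each edge of $G_{ij}$ is within distance two of fewer than
$2\beta^2$ others. A greedy coloring with $2\beta^2$ colors makes all such
pairs differ, so $\chis'(G_{ij})\le2\beta^2$. By Lemma~\ref{lem:hom},
$$
  \chis'(G)\le2\beta^2\bigl(\chis'(K_\Delta)+\Delta\bigr)
  \le4\beta^2\,\chis'(K_{\Delta+1}),
$$
since neither $\chis'(K_\Delta)$ nor $\Delta$ exceeds $\chis'(K_{\Delta+1})$.
Finally, the inequality $k!\ge(k/\mathrm e)^k$ shows that
$\beta=O(\log\Delta/\log\log\Delta)$. This gives the first part of
\eqref{eq:main}, and Theorem~\ref{thm:Kn} gives the second.
\end{proof}

The labeling $f$ is a \emph{frugal} coloring in the sense of Hind, Molloy and
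Reed \cite{HMR}, except that it need not be proper. It is well known that such
labelings are easy to obtain from the Local Lemma; Kang and M\"uller \cite{KM}
study them in general. The private colors in Lemma~\ref{lem:hom}(a) have a
precedent in \cite{DMS}, where they are placed on a perfect matching to compare
$K_{n,n}$ with $K_n$.

\paragraph{Remark.}
Once Theorem~\ref{thm:main} is known, it can replace the greedy step in its own
proof, giving $\chis'(G_{ij})\le\beta^{1+o(1)}$. This sharpens
\eqref{eq:main} to
$$
  \chis'(G)\le\chis'(K_{\Delta+1})\cdot(\log\Delta)^{1+o(1)}.
$$

\section{Subcubic graphs}
\label{sec:cubic}

In this section graphs may have parallel edges, but no loops, and we use the
definition from Section~1. A graph is \emph{subcubic} if all its degrees are at
most three. A \emph{covering} of simple graphs is a homomorphism that is
bijective on each neighborhood. The following is Theorem~5.1 of \cite{DMS}.

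\begin{theorem}\label{thm:cubic}
{\rm (a)} Every subcubic graph $G$ has $\chis'(G)\le7$.

{\rm (b)} Every simple cubic graph $G$ has $\chis'(G)\ge4$, with equality
exactly when $G$ covers the cube $Q_3$.
\end{theorem}

The original proof of (a) excludes a series of configurations and then uses
Brooks' theorem and a theorem of Kaiser and \v{S}krekovski \cite{KS}.
Lu\v{z}ar, Mockov\v{c}iakov\'a and Sot\'ak \cite{LMS} gave a shorter proof,
which works for list colorings too. Like them, we pass to a supergraph and use
Petersen's theorem \cite{Petersen}: \emph{a cubic graph with at most one bridge
has a perfect matching}. We then show that a pattern used in \cite{DMS} for one
exceptional 10-cycle adapts to every 2-factor. Our proof of (b) is a condensed
form of the argument with local color patterns in \cite{DMS}.

\begin{proof}
(a) We use induction on the number of edges, and may assume that $G$ is
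connected and has an edge. If $xy$ is a bridge, color the two components of
$G-xy$. Each has at most six edges within distance two of $xy$ in the line
graph. Permute the colors in each component so that these edges avoid 7, and
give $xy$ the color 7.

If $G$ is bridgeless but not cubic, take two copies of it and join each vertex
of degree two to its twin. The result is cubic and has at most one bridge. So
it suffices to color, directly, a cubic graph that is the union of a perfect
matching $M$ and a 2-factor $F$.

Color $M$ greedily with $1,\dots,5$ so that two edges joined by an edge of $F$
get different colors; each edge has at most four conflicts. Let $\mu(v)$ be the
color of the edge of $M$ at $v$. Around each cycle of $F$ write the pattern
$67$ if its length is two, the pattern ${*}67{*}6$ if its length is five, and a
concatenation of blocks ${*}67$ and ${*}676$ otherwise. Give each starred edge
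$vw$ a color in
$$
  \{1,\dots,5\}\setminus\{\mu(u),\mu(v),\mu(w),\mu(x)\},
$$
where $u,v,w,x$ are consecutive on the cycle. On a 5-cycle we make the two
starred edges differ. This is automatic if $\mu$ takes five values on the
cycle, as each starred edge then gets the value of its opposite vertex. If two
vertices have the same value, rotate the pattern so that a starred edge is
opposite a third vertex. That edge has two available colors, and we color it
last.

The coloring is proper. Call the colors $1,\dots,5$ \emph{low}. Two edges of
the same low color are never joined by an edge of $F$. Indeed, we ensured this
when at least one of them is in $M$, and two starred edges are so joined only
on a 5-cycle. Now consider a bi-colored path or cycle with four edges. It uses
a low color, since the components colored 6 and 7 have at most three edges. If
it uses just one, then two edges of that color are joined by an edge of $F$. If
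it uses two, then it alternates between $M$ and the matching of starred edges,
so two equally colored edges of $M$ are joined by an edge of $F$. Both cases
are impossible.

\medskip
(b) Let $Q$ be the graph on the eight 3-cycles of the symmetric group $S_4$ in
which $(a\,b\,c)$ is joined to $(a\,d\,c)$ by an edge of color $a$ whenever
$\{a,b,c,d\}=\{1,2,3,4\}$. It is simple, cubic and properly colored. Adjacent
vertices are conjugate by a transposition, so the two $A_4$-conjugacy classes
of 3-cycles form a bipartition. Hence $Q$ is $K_{4,4}$ minus a perfect
matching, which is $Q_3$. The edges colored $a$ or $d$ form the path
$(a\,b\,c),(a\,d\,c),(a\,d\,b),(a\,c\,b)$ and the disjoint path obtained by
exchanging $a$ and $d$. So this is a star edge-coloring, and
Lemma~\ref{lem:hom}(b) with $t=1$ gives $\chis'(G)\le4$ whenever $G$
covers $Q_3$.

Conversely, take a star edge-coloring of $G$ with colors from $\{1,2,3,4\}$.
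For each pair of colors, the edges having these colors form disjoint paths,
each with two ends and at most two inner vertices. Over all six pairs, every
vertex is an end three times and an inner vertex three times. So all the paths
have exactly three edges. In particular, all four colors occur.

Let $a,b,c$ be the colors at a vertex $v$, and let $d$ be the missing one.
Define $\sigma_v(a)$ to be the color missing at the other end of the $a$-edge
at $v$, and define $\sigma_v(b)$ and $\sigma_v(c)$ likewise. As $v$ is an inner
vertex of a three-edge path colored $a$ and $b$, exactly one of
$\sigma_v(a)=b$ and $\sigma_v(b)=a$ holds. The same is true for the other two
pairs, so $\sigma_v$ is a 3-cycle, say $(a\,b\,c)$. The other end $u$ of the
$a$-edge misses $b$ and has $\sigma_u(a)=d$, so $\sigma_u=(a\,d\,c)$. Thus
$v\mapsto\sigma_v$ is a color-preserving homomorphism to $Q$, and hence a
covering.
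\end{proof}

\section{Open problems}

The arguments above leave open the question from \cite{DMS} whether
$\chis'(K_n)=O(n)$, and the conjecture made there that six colors suffice for
subcubic graphs. By the remark in Section~\ref{sec:general}, the complete graph
is the worst graph of a given maximum degree up to a factor of
$(\log\Delta)^{1+o(1)}$. We do not know whether this factor has to grow at all.

\begin{question}
Is there a constant $C$ such that $\chis'(G)\le C\,\chis'(K_{\Delta+1})$ for
every simple graph $G$ of maximum degree $\Delta$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AMS} N.~Alon, A.~Moitra, B.~Sudakov, Nearly complete graphs
decomposable into large induced matchings and their applications,
J.~Eur. Math. Soc. 15 (2013), 1575--1596; arXiv:1111.0253.

\bibitem{AS} N.~Alon, J.~H.~Spencer, \emph{The Probabilistic Method}, 4th ed.,
Wiley, 2016.

\bibitem{Behrend} F.~A.~Behrend, On sets of integers which contain no three
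terms in arithmetical progression, Proc. Nat. Acad. Sci. USA 32 (1946),
331--332.

\bibitem{DMS} Z.~Dvo\v{r}\'ak, B.~Mohar, R.~\v{S}\'amal, Star chromatic index,
J.~Graph Theory 72 (2013), 313--326; arXiv:1011.3376.

\bibitem{Elkin} M.~Elkin, An improved construction of progression-free sets,
Israel J.~Math. 184 (2011), 93--128.

\bibitem{EL} P.~Erd\H{o}s, L.~Lov\'asz, Problems and results on 3-chromatic
hypergraphs and some related questions, in: \emph{Infinite and Finite Sets},
North-Holland, 1975, 609--627.

\bibitem{HMR} H.~Hind, M.~Molloy, B.~Reed, Colouring a graph frugally,
Combinatorica 17 (1997), 469--482.

\bibitem{KS} T.~Kaiser, R.~\v{S}krekovski, Cycles intersecting edge-cuts of
prescribed sizes, SIAM J.~Discrete Math. 22 (2008), 861--874.

\bibitem{KM} R.~J.~Kang, T.~M\"uller, Frugal, acyclic and star colourings of
graphs, Discrete Appl. Math. 159 (2011), 1806--1814.

\bibitem{LS} H.~Lei, Y.~Shi, A survey on star edge-coloring of graphs,
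arXiv:2009.08017.

\bibitem{LD} X.-S.~Liu, K.~Deng, An upper bound for the star chromatic index of
graphs with $\Delta\ge7$, J.~Lanzhou Univ. Nat. Sci. 44 (2008), 98--99, 102.

\bibitem{LMS} B.~Lu\v{z}ar, M.~Mockov\v{c}iakov\'a, R.~Sot\'ak, Note on list
star edge-coloring of subcubic graphs, J.~Graph Theory 90 (2019), 304--310;
arXiv:1709.03293.

\bibitem{MR} M.~Molloy, B.~Reed, Asymptotically optimal frugal colouring,
J.~Combin. Theory Ser.~B 100 (2010), 226--246.

\bibitem{Petersen} J.~Petersen, Die Theorie der regul\"aren graphs,
Acta Math. 15 (1891), 193--220.

\end{thebibliography}

\end{document}
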